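# Short proofs of Röndigs's theorems on the projective plane and the Suslin–Hurewicz map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röndigs determined the stable endomorphism ring of the projective plane over a field and proved Suslin's conjecture in degree four. Both of his proofs rest on the computation of the first motivic stable stem. We give short, independent proofs that do not use it. The endomorphism ring is read off from one exact sequence and two coefficients of the universal formal group law. Suslin's conjecture in degree four follows from the motivic spectral sequence and one characteristic class computation for three flat line bundles. The proofs also cover characteristics 2 and 3.

## 1. Results

Let $\mathbf{SH}(F)$ be the motivic stable homotopy category of a field $F$, and point $\mathbb P^2$ at a rational point. We write quotients of $F^\times$ additively.

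**Theorem A.** *For every field $F$, the ring $[\mathbb P^2,\mathbb P^2]_{\mathbf{SH}(F)}$ is isomorphic to $\mathbb Z\oplus\mathbb Z\oplus F^\times/(F^\times)^6$ with the multiplication*
$$(x_1,x_2,x_3)\circ(y_1,y_2,y_3)=(x_1y_1,\ x_1y_2+x_2y_1+2x_2y_2,\ x_1y_3+x_3y_1+2x_3y_2).$$

**Theorem B.** *Let $A$ be an essentially smooth local algebra over an infinite field. The image of the Suslin–Hurewicz map $\sigma\colon K_4(A)\to K_4^M(A)$ is $6K_4^M(A)$.*

### Previous work

Both theorems are due to Röndigs [R] in characteristic different from 2 and 3. In characteristic $p>0$, his computation of the endomorphism ring [R, Theorem 3.6] is made after inverting $p$.

Suslin [Su] conjectured that the image of $K_n\to K_n^M$ is $(n-1)!\,K_n^M$ for infinite fields. The case $n=3$ follows from work of Merkurjev–Suslin and of Rost, and Asok, Fasel and Williams proved the case $n=5$. See [AFW] for this history, including a mention of unpublished work of Suslin on $n=4$, and see [LY, Remark 3.3.14] for a recent summary. I know of no proof of either theorem other than those in [R].

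The proof of Theorem A in [R] uses Morel's computation of the zeroth stable stem, the Röndigs–Spitzweck–Østvær computation of the first [RSØ], Toda brackets, and extensions of modules over Milnor–Witt $K$-theory. The proof of Theorem B adds the $\mathbb A^1$-homotopical reformulation of [AFW], cell structures on $SL_n$, unstable connectivity estimates, and realization functors.

### What is new

The proofs below use none of those tools and no result of [R].

- For Theorem A we compare $\mathbb P^2$ directly with algebraic cobordism. No homotopy group of spheres is computed or quoted. The number 6 is the index of the lattice spanned by $2b_1^2$ and $3b_2-2b_1^2$ in $\mathbb Zb_1^2\oplus\mathbb Zb_2$.
- For Theorem B we use Suslin's original definition by group homology. Modulo 2 or 3, each element of $K_4$ of a field is a sum of symbols plus a multiple of a Bott element. We evaluate $\sigma$ on both parts.

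The main inputs are the Hopkins–Morel theorem for A and the norm residue theorem for B. Both already underlie [RSØ], and hence [R].

One input needs a comment. In characteristic $p>0$, the published Hopkins–Morel theorem [Ho] requires inverting $p$. The integral statement is in the recent preprint of Bachmann and Hopkins [BH]. A reader who wants only published inputs may invert $p$ throughout Section 2. The proof is unchanged and gives Theorem A in the form proved in [R]. Theorem B does not depend on [BH].

## 2. Proof of Theorem A

We use the first step of an Adams–Novikov resolution, as in the classical cobordism description of the $e$-invariant.

Put $C=\Sigma^{-2,-1}\Sigma^\infty\mathbb P^2$, so that the ring in question is $[C,C]$. There is a cofiber sequence
$$S^{1,1}\xrightarrow{\eta}\mathbf 1\xrightarrow{i}C\xrightarrow{q}S^{2,1}.$$
The dual of $\eta$ is $\Sigma^{-1,-1}\eta$, so the dual of $C$ is $\Sigma^{-2,-1}C$. Hence, naturally in $X$,
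$$[C,X]\cong\pi_{2,1}(C\wedge X).\tag{1}$$

Let $M=\mathrm{MGL}$. Let $j\colon C\to M$ be the restriction of the standard orientation $\Sigma^{-2,-1}\Sigma^\infty\mathbb P^\infty\to M$, and let $Q$ be the cofiber of $j$. The composite $ji$ is the unit of $M$.

### 2.1 Standard facts

**(A1) Connectivity** [Ho, §2.1 and Lemma 3.1]. A motivic spectrum is *$n$-connective* if it is built by colimits and extensions from the spectra $\Sigma^{a,b}\Sigma^\infty U_+$ with $U$ smooth and $a-b\ge n$. Connectivities add under smash product. The Thom spectrum of a rank $n$ vector bundle on a smooth scheme is $n$-connective. By Morel's connectivity theorem, an $n$-connective $X$ has $\pi_{a,b}X=0$ for $a-b<n$.

**(A2) Coefficients.** The ring $\bigoplus_n\pi_{2n,n}M$ is the Lazard ring $L$, with universal formal group law
$$\Phi(x,y)=x+y+a_1xy+a_2(x^2y+xy^2)+\cdots.$$
In particular $L_1=\mathbb Za_1$ and $L_2=\mathbb Za_1^2\oplus\mathbb Za_2$. Moreover $\pi_{-1,-1}M=F^\times$, and multiplication gives isomorphisms
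$$F^\times\otimes L_n\cong\pi_{2n-1,n-1}M.$$

These are standard consequences of the Hopkins–Morel isomorphism $M/(L_{>0})\simeq H\mathbb Z$ [Ho, BH]. That isomorphism identifies the slices of $M$ as $\Sigma^{2n,n}H\mathbb Z\otimes L_n$ and gives convergence of the slice tower ([Sp1, Theorem 4.7], [Ho, §8]). In the bidegrees above, only $H^0(F,\mathbb Z(0))=\mathbb Z$ and $H^1(F,\mathbb Z(1))=F^\times$ contribute, and there is no room for differentials. Compare [Sp2, §7].

**(A3) Cooperations** ([NSØ, §6]; the formulas are those of [Ad, Part II]). As an algebra over the left factor,
$$\pi_{**}(M\wedge M)=(\pi_{**}M)[b_1,b_2,\dots],\qquad |b_n|=(2n,n).$$
The map $j$ identifies $\pi_{**}(M\wedge C)$ with the free submodule on $1$ and $b_1$. We have $q_*(1)=0$, and we choose the sign of $q$ so that $q_*(b_1)=1$. Let $c$ be the ring involution that swaps the two factors of $M\wedge M$, and put $b(x)=x+b_1x^2+b_2x^3+\cdots$. Then
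$$(c\Phi)(b(x),b(y))=b(\Phi(x,y)).$$

Comparing the coefficients of $xy$ and of $x^2y$ gives
$$c(a_1)=a_1+2b_1,\qquad c(a_2)=a_2+a_1b_1+3b_2-2b_1^2.\tag{2}$$
Applying $c$ to the first equation gives $c(b_1)=-b_1$.

**Lemma 1.** *The spectrum $Q$ is 2-connective.*

*Proof.* This is the argument of [Ho, §3]. Let $G_{r,t}$ be the Grassmannian of $r$-planes in $\mathbb A^{r+t}$. Let $M_{r,t}$ be $\Sigma^{-2r,-r}$ of the Thom spectrum of its dual tautological bundle. Then $M=\operatorname{colim}M_{r,t}$, and $j$ is the map from $M_{1,1}=C$.

Write $\mathbb A^{r+t}$ as the sum of a line and a hyperplane. The planes containing the line form $G_{r-1,t}$, of codimension $t$. The planes inside the hyperplane form $G_{r,t-1}$, of codimension $r$. The complement of either is a vector bundle over the other.

By homotopy purity and (A1), the cofiber of $M_{r,t-1}\to M_{r,t}$ is therefore $t$-connective, and the cofiber of $M_{r-1,t}\to M_{r,t}$ is $r$-connective. Starting from $M_{1,1}$, every step has a 2-connective cofiber. ∎

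The lemma has three immediate consequences.

- $\pi_{0,0}C\cong\pi_{0,0}M=\mathbb Z$.
- There is a map $\omega\colon S^{2,1}\to C$ with $j\omega=a_1$. Put $w=\omega q\in[C,C]$.
- The cofiber of $\mathbf 1\to M$ is 1-connective. So every $u\in F^\times=\pi_{-1,-1}M$ comes from the sphere, and therefore $c(u)=u$.

### 2.2 The additive group

By (1), the cofiber sequence $C\to M\to Q$ gives an exact sequence
$$\pi_{3,1}(C\wedge M)\xrightarrow{\rho}\pi_{3,1}(C\wedge Q)\longrightarrow[C,C]\xrightarrow{j_*}[C,M].$$

Since the unit of $M$ factors through $C$, the element $\eta$ acts as zero on $\pi_{**}M$. Thus $[C,M]$ is an extension of $\pi_{0,0}M$ by $\pi_{2,1}M$, and it is free abelian on $j$ and $a_1q$. These are the images of $\mathrm{id}$ and $w$. Hence
$$[C,C]=\mathbb Z\cdot\mathrm{id}\ \oplus\ \mathbb Z\cdot w\ \oplus\ T,\qquad T=\ker j_*\cong\operatorname{coker}\rho.$$

*The target of $\rho$.* The cofiber of $C\wedge Q\to M\wedge Q$ is $Q\wedge Q$, which is 4-connective. So this map is an isomorphism on $\pi_{3,1}$. By (A3), $\pi_{**}(M\wedge Q)$ is the quotient of $(\pi_{**}M)[b_1,b_2,\dots]$ by the submodule spanned by $1$ and $b_1$. Monomials of weight at least 3 contribute nothing to $\pi_{3,1}$, by (A1). Therefore
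$$\pi_{3,1}(C\wedge Q)\cong F^\times\otimes(\mathbb Zb_1^2\oplus\mathbb Zb_2).$$

*The image of $\rho$.* By (A2) and (A3), $\pi_{3,1}(M\wedge C)$ is generated by the elements $ua_1^2$, $ua_2$ and $ua_1b_1$, for $u\in F^\times$. So $\pi_{3,1}(C\wedge M)\subset\pi_{3,1}(M\wedge M)$ is generated by their images under $c$. Modulo the submodule spanned by $1$ and $b_1$, equation (2) gives
$$c(a_1^2)\equiv4b_1^2,\qquad c(a_2)\equiv3b_2-2b_1^2,\qquad c(a_1b_1)\equiv-2b_1^2.$$
These span the lattice $2\mathbb Zb_1^2\oplus3\mathbb Zb_2$. Since $c(u)=u$, we conclude that
$$T\cong F^\times\otimes(\mathbb Z/2\oplus\mathbb Z/3)\cong F^\times/(F^\times)^6.$$

### 2.3 The multiplication

Both $[\mathbf 1,C]$ and, by (1), $[C,S^{2,1}]$ are isomorphic to $\pi_{0,0}C=\mathbb Z$. Since $T$ is torsion, every $t\in T$ satisfies $ti=0$ and $qt=0$. The first equation implies that $t=t'q$ for some $t'\colon S^{2,1}\to C$.

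Consider the homomorphism $[C,S^{2,1}]\to\pi_{0,0}M=\mathbb Z$ given by $g\mapsto g_*(b_1)$. It sends $q$ to 1, so it is an isomorphism. It sends $qw=q\omega q$ to
$$q_*\omega_*(1)=q_*(c(a_1))=q_*(a_1+2b_1)=2.$$
Hence $qw=2q$. For $t,t_1\in T$ we obtain
$$w^2=\omega qw=2w,\qquad tw=t'qw=2t,\qquad wt=\omega qt=0,\qquad tt_1=t'qt_1=0.$$
Expanding $(x_1\,\mathrm{id}+x_2w+x_3)(y_1\,\mathrm{id}+y_2w+y_3)$ with these rules gives the formula in Theorem A. ∎

## 3. Proof of Theorem B

This section is independent of Section 2. The characteristic classes we use go back to Suslin [Su]. The computation in Lemma 2 is modelled on the product formula for Chern classes, whose correction term at the prime 2 was studied by Weibel [W2]. Describing $K$-theory with finite coefficients by symbols and Bott elements is also a classical idea; see for example [Ka].

### 3.1 Standard facts

**(B1) Suslin's map** ([Su, Theorem 3.4 and §4], [NS, Theorem 3.25 and §4]). Let $A$ be a local ring with infinite residue field. Then $H_n(GL_rA)\to H_n(GL\,A)$ is an isomorphism for $r\ge n$. The block sum product of classes in $H_1(GL_1A)=A^\times$ induces an isomorphism
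$$K_n^M(A)\cong H_n(GL_nA)/\operatorname{im}H_n(GL_{n-1}A).$$
By definition, $\sigma$ is the Hurewicz map $K_n(A)\to H_n(GL\,A)$ followed by the resulting projection to $K_n^M(A)$. The composite $K_n^M(A)\to K_n(A)\to K_n^M(A)$ is multiplication by $\pm(n-1)!$.

In particular, the image of $\sigma$ contains $6K_4^M(A)$. We must prove the reverse inclusion.

For a field $E$ and $R=\mathbb Z$ or $\mathbb Z/\ell$, write $H^{m,n}(R)=H^m(E,R(n))$ for motivic cohomology. It vanishes for $m>n$, and also for $m<0$ when $n\le1$. Moreover $H^{n,n}(R)=K_n^M(E)\otimes R$ [MVW, Lectures 3–5].

**(B2) The motivic spectral sequence** ([FS], [Le]; see [W1, VI.4]). There is a convergent spectral sequence, natural in $R$,
$$E_2^{a,b}=H^{a-b,-b}(R)\ \Longrightarrow\ K_{-a-b}(E;R).$$
Thus $K_d(E;R)$ has a decreasing weight filtration whose weight $n$ quotient is a subquotient of $H^{2n-d,n}(R)$. The spectral sequence is compatible with multiplication by units of $E$. The last step of the filtration, in weight $d$, is the image of $K_d^M(E)$.

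**(B3) The norm residue theorem** of Rost and Voevodsky ([V]; see [W1, VI.4]). If $\ell$ is invertible in $E$, the multiplicative comparison map
$$H^{m,n}(\mathbb Z/\ell)\to H^m_{\text{ét}}(E,\mu_\ell^{\otimes n})$$
is an isomorphism for $m\le n$. We need this only for $m\le2$ and $n\le3$.

### 3.2 Suslin's map on Bott multiples

In §3.2 and §3.3, let $\ell\in\{2,3\}$, and let $E$ be an infinite field containing a root of unity $\zeta$ of order $\ell$. Put $k_n=K_n^M(E)/\ell$.

Block sum makes $\mathcal H_*=H_*(GL\,E;\mathbb Z/\ell)$ a graded-commutative ring. Let $I_n\subset\mathcal H_n$ be the image of $H_n(GL_{n-1}E;\mathbb Z/\ell)$, with $I_0=0$. By (B1), the Tor terms in the universal coefficient sequences for $H_n(GL_rE;\mathbb Z/\ell)$ agree for all $r\ge n-1$. So (B1) also shows that $\mathcal H_n$ comes from $GL_nE$ and that $\mathcal H_n/I_n\cong k_n$.

Block sum maps $GL_{m-1}\times GL_n$ into $GL_{m+n-1}$, so $I_*$ is an ideal. We obtain a ring homomorphism
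$$s\colon\mathcal H_*\to k_*.$$

Let $N^d=S^{d-1}\cup_\ell e^d$ be the Moore space, so that $K_d(E;\mathbb Z/\ell)=[N^d,BGL(E)^+]$ for $d\ge2$. Define
$$\bar\sigma\colon K_4(E;\mathbb Z/\ell)\to k_4,\qquad \bar\sigma(f)=s(f_*[N^4]).$$
This map is additive because $N^4$ is a suspension. If $\bar\xi$ is the reduction of $\xi\in K_4(E)$, then $\bar\sigma(\bar\xi)=\sigma(\xi)\bmod\ell$.

For a pointed connected finite complex $Y$, a character $\chi\colon\pi_1Y\to E^\times$ defines a map
$$[\chi]\colon Y\to BGL_1(E)\to BGL(E)^+.$$
This map represents the virtual representation $\chi-1$. The *Bott element* $\beta\in K_2(E;\mathbb Z/\ell)$ is $[\chi]$ for the character sending the generator of $\pi_1N^2=\mathbb Z/\ell$ to $\zeta$. Its Bockstein is $\partial\beta=\{\zeta\}\in K_1(E)$.

**Lemma 2.** *Let $z\in K_2^M(E)$. If $\ell=3$, then $\bar\sigma(z\beta)=0$. If $\ell=2$, then $\bar\sigma(z\beta)=z\cdot\{-1,-1\}$.*

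*Proof.* For $f\colon Y\to BGL(E)^+$, regard $s(f):=s\circ f_*$ as an element of the commutative ring $\bigoplus_nH^n(Y;k_n)$. Since $s$ is a ring homomorphism,
$$s(f+g)=s(f)\,s(g).$$
Since $s$ kills $H_n(GL_1E;\mathbb Z/\ell)$ for $n\ge2$,
$$s([\chi])=1+\bar\chi,$$
where $\bar\chi\in H^1(Y;k_1)$ is the class of $\chi$. Note that $\overline{\chi\chi'}=\bar\chi+\bar\chi'$.

By additivity we may assume $z=\{a,b\}$. Take $Y=S^1\times S^1\times N^2$. Let $\chi_1,\chi_2,\chi_3$ be the characters of the three factors given by $a,b,\zeta$, and let $x,y,v\in H^1(Y;k_1)$ be their classes. For dimension reasons, $x^2=y^2=v^3=0$.

Products in $K$-theory are induced by tensor products of representations. So the pullback $f$ of $z\beta$ along the collapse map $Y\to S^1\wedge S^1\wedge N^2=N^4$ is represented by
$$(\chi_1-1)(\chi_2-1)(\chi_3-1).$$
Expanding this product gives $s(f)=g(v)/g(0)$, where
$$g(t)=\frac{(1+t+x+y)(1+t)}{(1+t+x)(1+t+y)}=1-\frac{xy}{(1+t)^2}.$$
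Hence
$$s(f)=1+2xyv-3xyv^2.$$

The collapse map sends the top mod $\ell$ homology class $[Y]$ to $[N^4]$. So $\bar\sigma(z\beta)$ is the value of $-3xyv^2$ on $[Y]$. For $\ell=3$ this is zero. For $\ell=2$ we have $N^2=\mathbb{RP}^2$, where the generator of $H^1(\mathbb{RP}^2;\mathbb Z/2)$ has nonzero square. The value is then $\{a,b,-1,-1\}$. ∎

### 3.3 Decomposing elements of $K_4$

**Lemma 3.** *For every $\xi\in K_4(E)$ there are $m\in K_4^M(E)$ and $z\in K_2^M(E)$ such that*
$$\bar\xi=\bar m+z\beta\ \text{ in }K_4(E;\mathbb Z/\ell),\qquad z\cdot\{\zeta\}=0\ \text{ in }k_3.$$

*Proof.* We first recall why $H^{0,2}(\mathbb Z)$ is $\ell$-divisible. Any element $\alpha$ is defined over a finitely generated subfield $E_0\subset E$. Its images in the groups $H^0_{\text{ét}}(E_0,\mu_{\ell^r}^{\otimes2})$ form a Galois-invariant element of $\mathbb Z_\ell(2)$. This element is zero, because the cyclotomic character of $E_0$ has infinite image. By (B3), $\alpha$ vanishes in $H^{0,2}(\mathbb Z/\ell)$, so it is divisible by $\ell$.

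Next consider $\beta$. It lies in weight at least 1. It does not come from $K_2^M(E)$, since $\partial\beta\ne0$. So its weight 1 component is a generator $\tau$ of $H^{0,1}(\mathbb Z/\ell)=\mu_\ell$. By (B3), multiplication by $\tau$ is an isomorphism
$$k_2=H^{2,2}(\mathbb Z/\ell)\xrightarrow{\ \cong\ }H^{2,3}(\mathbb Z/\ell).\tag{3}$$

The groups that contribute to $K_4$ in (B2) are $H^{0,2}$, $H^{2,3}$ and $H^{4,4}$, in weights 2, 3 and 4.

- The weight 2 component of $\bar\xi$ is the reduction of an element of $H^{0,2}(\mathbb Z)$, so it is zero.
- By (3), the weight 3 component of $\bar\xi$ is then represented by $z\tau$ for some $z\in K_2^M(E)$.
- Hence $\bar\xi-z\beta$ lies in weight 4, and so equals $\bar m$ for some $m\in K_4^M(E)$.

Now apply the Bockstein $\partial\colon K_4(E;\mathbb Z/\ell)\to K_3(E)$. It kills $\bar\xi$ and $\bar m$, so $z\cdot\{\zeta\}$ maps to zero in $K_3(E)$. By (B2), the kernel of $K_3^M(E)\to K_3(E)$ is the image of the differential $H^{0,2}(\mathbb Z)\to H^{3,3}(\mathbb Z)$. This image is $\ell$-divisible, so $z\cdot\{\zeta\}=0$ in $k_3$. ∎

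### 3.4 Conclusion

*Fields.* Let $E$ be any infinite field and let $\xi\in K_4(E)$. It suffices to show that $\sigma(\xi)\equiv0\pmod\ell$ for $\ell=2$ and for $\ell=3$.

Suppose that $\ell\ne\operatorname{char}E$. The degree of $E(\mu_\ell)/E$ is prime to $\ell$, so the norm shows that $K_4^M(E)/\ell$ injects into $K_4^M(E(\mu_\ell))/\ell$. Since $\sigma$ is natural, we may assume that $\mu_\ell\subset E$. With $m$ and $z$ as in Lemma 3, (B1) gives
$$\sigma(\xi)\equiv\pm6m+\bar\sigma(z\beta)\pmod\ell.$$
The first term vanishes because $\ell$ divides 6. The second vanishes by Lemma 2, using $z\cdot\{-1\}=0$ in $k_3$ when $\ell=2$.

Suppose that $\ell=\operatorname{char}E$, a case excluded in [R]. Then $K_4^M(E)/\ell\to K_4(E)/\ell$ is an isomorphism by the theorem of Geisser and Levine [GL], and the claim follows from (B1).

*Local rings.* Let $E$ be the fraction field of $A$. Kerz's theorem [Ke, Theorem 1.1] identifies $K_4^M(A)$ with $H^4(A,\mathbb Z(4))$. The presheaf $U\mapsto H^4(\mathbb Z(4)(U))/6$ is homotopy invariant and has transfers. By Voevodsky's injectivity theorem [MVW, Lecture 11], the value of such a presheaf on an essentially smooth local ring injects into its value on the fraction field. So
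$$K_4^M(A)/6\to K_4^M(E)/6$$
is injective. By naturality of $\sigma$ and the case of fields, $\sigma(K_4(A))\subset6K_4^M(A)$. Together with (B1), this proves Theorem B. ∎

## References

[Ad] J. F. Adams, *Stable Homotopy and Generalised Homology*, University of Chicago Press, 1974.

[AFW] A. Asok, J. Fasel, B. Williams, Motivic spheres and the image of the Suslin–Hurewicz map, *Invent. Math.* 219 (2020); arXiv:1804.05030.

[BH] T. Bachmann, M. J. Hopkins, Motivic Eilenberg–Mac Lane spaces at the characteristic, preprint (2026), arXiv:2611.02320.

[FS] E. M. Friedlander, A. Suslin, The spectral sequence relating algebraic K-theory to motivic cohomology, *Ann. Sci. École Norm. Sup.* 35 (2002).

[GL] T. Geisser, M. Levine, The K-theory of fields in characteristic $p$, *Invent. Math.* 139 (2000).

[Ho] M. Hoyois, From algebraic cobordism to motivic cohomology, *J. reine angew. Math.* 702 (2015); corrected version arXiv:1210.7182.

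[Ka] B. Kahn, K-theory of semi-local rings with finite coefficients and étale cohomology, *K-Theory* 25 (2002).

[Ke] M. Kerz, The Gersten conjecture for Milnor K-theory, *Invent. Math.* 175 (2009).

[Le] M. Levine, The homotopy coniveau tower, *J. Topol.* 1 (2008).

[LY] H. Liu, F. Yang, Adjacent non-stable layers in the $\mathbb A^1$-homotopy of the special linear tower, preprint (2026), arXiv:2608.02510.

[MVW] C. Mazza, V. Voevodsky, C. Weibel, *Lecture Notes on Motivic Cohomology*, Clay Math. Monographs 2, 2006.

[NS] Yu. P. Nesterenko, A. A. Suslin, Homology of the full linear group over a local ring, and Milnor's K-theory, *Math. USSR-Izv.* 34 (1990).

[NSØ] N. Naumann, M. Spitzweck, P. A. Østvær, Motivic Landweber exactness, *Doc. Math.* 14 (2009).

[R] O. Röndigs, Endomorphisms of the projective plane and the image of the Suslin–Hurewicz map, *Invent. Math.* 232 (2023); arXiv:2103.11831.

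[RSØ] O. Röndigs, M. Spitzweck, P. A. Østvær, The first stable homotopy groups of motivic spheres, *Ann. of Math.* 189 (2019).

[Sp1] M. Spitzweck, Relations between slices and quotients of the algebraic cobordism spectrum, *Homology Homotopy Appl.* 12 (2010).

[Sp2] M. Spitzweck, Algebraic cobordism in mixed characteristic, arXiv:1404.2542.

[Su] A. A. Suslin, Homology of $GL_n$, characteristic classes and Milnor K-theory, in *Lecture Notes in Math.* 1046, Springer, 1984.

[V] V. Voevodsky, On motivic cohomology with $\mathbb Z/l$-coefficients, *Ann. of Math.* 174 (2011).

[W1] C. Weibel, *The K-book*, Graduate Studies in Math. 145, AMS, 2013.

[W2] C. Weibel, Étale Chern classes at the prime 2, in *Algebraic K-Theory and Algebraic Topology*, Kluwer, 1993.
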